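# The Height of the Tower for Simply Typed Convertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether two simply typed λ-terms of order $r$ are convertible. Normalization solves it within a tower of about $r$ exponentials. The best known lower bound comes from Terui's classification of boolean evaluation, and it is a tower of about $r/2$ exponentials. We show that the true height is $r-O(1)$: for $r\ge4$, convertibility is $(r-4)$-EXPSPACE-hard and belongs to $(r-2)$-EXPSPACE. Hardness holds for terms of numeral type built from a fixed finite set of combinators. For terms of numeral type we give a randomized algorithm running in $(r-3)$-fold exponential time. We also prove that the approximation ordering between normal forms is $(r-2)$-EXPSPACE-complete. The conditionals in our hardness proofs resemble the context-sharing conditional with which Gaboardi, Marion and Ronchi Della Rocca characterized PSPACE.

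## 1. Introduction

A typing discipline limits what programs can compute, and it also limits how hard it is to compare them. This paper concerns the second effect for the simply typed λ-calculus. Convertibility in this calculus is not elementary [Statman 1979; Mairson 1992], and it is in fact TOWER-complete [Nguyễn 2024]. It becomes elementary once the order of types is bounded. We ask how many exponentials each order costs.

**Order and complexity.** The answer is known when one of the two terms is a boolean constant. After work on low orders by Schubert [2001], Terui [2012] proved that deciding whether a closed boolean term reduces to *true* is $k$-EXPTIME-complete at order $2k+2$, and $k$-EXPSPACE-complete at order $2k+3$. So one exponential pays for two orders. His algorithm evaluates terms in a small finite model, and such a model cannot tell two large normal forms apart.

For arbitrary pairs of terms, the known algorithms pay one exponential for each order, while the best lower bound we know of is Terui's. This leaves the height of the tower undetermined between about $r/2$ and about $r$.

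**Contribution.** We show that convertibility costs one exponential for each order. Our bounds are the following.

| Problem at order $r$ | Hard for | Belongs to |
|---|---|---|
| Convertibility, $r\ge4$ | $(r-4)$-EXPSPACE | $(r-2)$-EXPSPACE |
| Equality of numerals, $r\geq 4$ | $(r-4)$-EXPSPACE | $(r-3)$-fold exponential time with one-sided error |
| Approximation, $r\ge2$ | $(r-2)$-EXPSPACE | $(r-2)$-EXPSPACE |

The lower bound for convertibility is the main result. It strengthens Terui's from order 6. From order 7 it shows, with no complexity assumption, that convertibility is harder than boolean evaluation. We determine the height of the tower up to an additive constant of two. We do not identify a class for which convertibility is complete.

We simulate machines by iterating a step function, as do Gaboardi, Marion and Ronchi Della Rocca [2012]. In their system the test and the branches of a conditional share one context, and the conditional is charged the maximum of their costs. As a result, a step function containing conditionals can be iterated by a numeral without raising its level in the type system. Moreover, the space needed for evaluation depends on one slice of the computation at a time.

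Both consequences have analogues here, with order as the level. The obstacle is that no simply typed term compares two numerals, so there is no conditional that tests whether two counters agree. We build one whose test is a rational number, 0 or 1, represented by four numerals. The test and both branches read the same registers, and their results are combined arithmetically. No term ever reads the test as a boolean. A single comparison is made at the end, by the convertibility question itself. For the upper bounds, our slices are the branches of a term.

**Related works.** Removing redexes one order at a time is classical [Schwichtenberg 1982], as is the definability of polynomials [Schwichtenberg 1976]. The undefinability of comparison is due to Statman; see Fortune, Leivant and O'Donnell [1983]. Evaluation in finite models was developed by Hillebrand and Kanellakis [1996].

Our general upper bound is close to known algorithms. Busatto, Lohrey and Maneth [2008] compare nonlinear straight-line tree grammars in polynomial space, and Condoluci, Accattoli and Sacerdoti Coen [2019] compare shared λ-terms in linear time.

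The arithmetical ingredients also have precedents. Removing subtraction and division by means of pairs is standard for arithmetic circuits [Allender et al. 2009], and so is testing them modulo a random number [Schönhage 1979]. Boiret, Piórkowski and Schmude [2018] simulate counters using polynomials that vanish on an interval of integers. Our lower bound for approximation uses the description of computations by two context-free languages [Hartmanis 1967].

The closest recent result is by Xiao and Sun [2026]. They prove that equality of the trees generated by recursion schemes is undecidable at order four. There too, equality is harder than testing a regular property. Our terms have no recursion, and our proofs do not depend on their theorem.

**Outline of the paper.** Section 2 defines the problems. Section 3 describes evaluation by slices. Section 4 proves the upper bounds and Section 5 the lower bounds. Section 6 discusses the remaining gap.

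## 2. Terms of bounded order

**Definition 1.**

1. *Types* are given by $A::=o\mid A\to A$. Their *order* is defined by
$$\mathrm{ord}(o)=0,\qquad \mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B)).$$
2. *Terms* are the well-typed expressions $M::=x^A\mid\lambda x^A.M\mid MM$. Free variables are allowed.
3. The *order of a term* is the largest order of the type of a subterm. The *order of a redex* $(\lambda x.P)Q$ is the order of the type of $\lambda x.P$.
4. The *size* $|M|$ is the number of nodes of $M$. The *height* $h(M)$ is the number of nodes on a longest branch.

**Notation.** We write $o^k\to o$ for the type with $k$ arguments of type $o$. We put $\mathbf N=(o\to o)\to o\to o$. The Church numeral $\lambda sz.s^az$ is written $\underline a$, at any type of the form $(A\to A)\to A\to A$. Every closed term of type $\mathbf N$ is βη-equal to exactly one $\underline a$, and $a$ is its *value*.

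We put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-EXPSPACE consists of the languages decidable in space $\exp_k(p(n))$ for a polynomial $p$. Thus 0-EXPSPACE is PSPACE. Hardness refers to polynomial-time many-one reductions.

**Definition 2.** Fix a free variable $\bot$ of type $o$. Each of the following problems takes two terms $M,N$ of the same type and of order at most $r$.

1. $\mathrm{CONV}_r$ asks whether $M=_\beta N$.
2. $\mathrm{NUM}_r$ asks, for closed $M,N:\mathbf N$, whether their values are equal.
3. $\mathrm{APPROX}_r$ asks whether $M\sqsubseteq N$. This means that their β-normal forms agree, up to the names of bound variables, except at or below positions where the first has $\bot$.

Type annotations are written in full. So in an input of length $n$, the type of every subterm has size $O(n)$. Reduction introduces no new types of subterms.

**Remark 1.** Our bounds also hold for βη-convertibility. The hard instances below have the same answer under both relations. For the upper bound, first replace the terms by their full η-expansions. This takes polynomial time, does not increase the order, and turns βη-convertibility into β-convertibility.

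## 3. Evaluation by slices

Eliminating the redexes of highest order can make a term exponentially larger, but its branches remain short. In this section we use this fact to inspect terms without storing them.

### 3.1 Removing one order

A *$k$-term* is a term all of whose redexes have order at most $k$. The 0-terms are the normal forms. A term is *clean* if its binders have pairwise distinct names, different from its free variables.

**Definition 3.** For $k\ge1$, let $R_k(x)=x$, $R_k(\lambda x.M)=\lambda x.R_k(M)$, and
$$
R_k(MN)=\begin{cases}
P[R_k(N)/x]&\text{if the type of $M$ has order $k$ and }R_k(M)=\lambda x.P,\\
R_k(M)\,R_k(N)&\text{otherwise.}
\end{cases}
$$

**Lemma 1 (Slice lemma).** Let $M$ be a $k$-term.

1. $M$ reduces to $R_k(M)$, which is a $(k-1)$-term.
2. $h(R_k(M))\le|M|$, and hence $|R_k(M)|\le2^{|M|}$.
3. If $M$ is clean, the substitutions need no renaming, and no name is bound twice on a branch of $R_k(M)$.

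*Proof.* Each point is proved by induction on the term. Only applications $MN$ need attention.

1. Reducibility is immediate. In the first clause, a redex created by the substitution has the order of the type of $x$, which is less than $k$.

   In the second clause, suppose that $R_k(M)$ is an abstraction. If $M$ is an abstraction, its type has order at most $k$, since $MN$ is a redex. Otherwise $M=M'M''$ was treated by the first clause. Then the type of $M'$ has order $k$, and again that of $M$ has order at most $k$. This order is not $k$, because the second clause applies to $MN$.

2. Use $h(P[Q/x])\le h(P)+h(Q)$. The number of occurrences of $x$ plays no role, since a branch ends in at most one of them.

3. The map $R_k$ introduces no new bound names and no new free names. The names bound in $M$ differ from all names in $N$, so there is no capture. In the first clause, a branch of the result is a branch of $P$, possibly continued by a branch of $R_k(N)$. ∎

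**Lemma 2.** Given a clean $k$-term $M$, a clean renaming of $R_k(M)$ can be printed using work space polynomial in the length of $M$.

*Proof.* Address nodes by binary words, using 0 for a body or a function part and 1 for an argument. By Lemma 1, the addresses in $R_k(M)$ have length less than $|M|$. We compute recursively the label $\mathrm{lab}(M,\pi)$ of $R_k(M)$ at address $\pi$, or report that there is none.

For an application $MN$, the type of $M$ and $\mathrm{lab}(M,\varepsilon)$ determine which clause applies. In the first clause, compute $\mathrm{lab}(M,0\pi')$ for each factorization $\pi=\pi'\pi''$. If one of these labels is the variable $x$, return $\mathrm{lab}(N,\pi'')$. Otherwise return $\mathrm{lab}(M,0\pi)$. All other cases are direct.

The recursion has depth at most $|M|$, and each call stores polynomially many bits. We print the result by a depth-first traversal, naming each binder after its address. ∎

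For a term $M$ of order at most $r$ and length at most $n$, let $M_r$ be a clean renaming of $M$. Let $M_{k-1}$ be a clean renaming of $R_k(M_k)$. Then $M_0$ is the normal form of $M$, and
$$
|M_k|\le\exp_{r-k}(n),\qquad h(M_k)\le\exp_{r-k-1}(n)\quad(k<r).\tag{1}
$$
Following Definition 3 directly, we can compute $M_k$ in time polynomial in $\exp_{r-k}(n)$.

### 3.2 The last order

Redexes of order 1 can be handled by following pointers.

**Lemma 3.** On clean 1-terms of length $n$, the relations $=_\beta$ and $\sqsubseteq$ are decidable in space $O(\log^2n)$.

*Proof.* The *spine* of a subterm is the path from its root through function parts and bodies. Along each spine, match applications with abstractions as opening and closing brackets. Turn the syntax tree into a graph by redirecting

- a matched application to its function part,
- a matched abstraction to its body,
- a variable whose binder is matched to the argument of the matching application.

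Each redirection moves forward in prefix order, so the graph is acyclic.

We claim that matched binders have type $o$, and that unfolding the graph of $M$, skipping the redirected nodes, gives $R_1(M)$. We argue by induction. Variables and abstractions are immediate.

Consider $MN$. On a spine, all unmatched abstractions precede all unmatched applications. Moreover, a redirected variable unfolds to a term of type $o$, which is not an abstraction. Hence $R_1(M)$ is an abstraction exactly when the spine of $M$ has an unmatched abstraction. In that case its binder $x$ is the first unmatched one, which is the one matched by the root of $MN$.

If the root of $MN$ is matched, the first clause of Definition 3 must apply, because $R_1(MN)$ is normal. So $x$ has type $o$, and by Lemma 1.3 the new redirections perform the required substitution. If the root is unmatched, the second clause applies and there are no new redirections. This proves the claim.

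Brackets can be matched with a counter, so the graph can be traversed in logarithmic space. A nondeterministic machine now walks down the two normal forms along a common address. It reports a difference on finding one of the following:

- nodes of different kinds, or binders of different types;
- a free variable opposite anything other than the same free variable;
- two bound variables whose binders lie at different addresses.

For the last case, it guesses and remembers one pair of binders passed simultaneously. It then checks that exactly one of the two variables refers to its remembered binder. This is correct because no name is bound twice on a branch. For $\sqsubseteq$, it abandons the walk whenever the first term shows $\bot$.

The complements of both relations are thus in nondeterministic logarithmic space. The conclusion follows from the theorem of Savitch [1970]. ∎

## 4. Upper bounds

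### 4.1 Arbitrary terms

**Theorem 1 (Space bound).** For $r\ge2$, the problems $\mathrm{CONV}_r$ and $\mathrm{APPROX}_r$ belong to $(r-2)$-EXPSPACE.

*Proof.* Compute and store $M_2$ and $N_2$. By (1), their total length $\ell$ is polynomial in $\exp_{r-2}(n)$. Run the algorithm of Lemma 3 on $M_1$ and $N_1$, whose length is $2^{O(\ell)}$. Whenever it needs an input symbol, recompute that symbol by Lemma 2. The space used is polynomial in $\ell$. ∎

### 4.2 Numerals

For terms of type $\mathbf N$ we stop at $M_3$ and evaluate it modulo an integer.

**Lemma 4.** Let $M$ be a 3-term whose type has order at most 3 and whose free variables have types of order at most 2. Then all subterms have types of order at most 3. All variables and all arguments of applications have types of order at most 2.

*Proof.* By induction on $M$. If $M=\lambda x.P$, the type of $x$ has order at most 2, and the hypothesis applies to $P$. If $M=HQ_1\cdots Q_t$ with $t\ge1$ and $H$ not an application, then $H$ is a free variable or the abstraction of a redex. So its type has order at most 3, and the types of the $Q_i$ have order at most 2. The hypothesis applies to $H$ and to each $Q_i$. ∎

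Fix $q\ge2$. Interpret $o$ by $\mathbb Z/q\mathbb Z$, and arrow types by full function spaces. An element is *definable* if it is denoted by a term with free variables among $s:o\to o$ and $z:o$, interpreted as successor and zero. By substitution, every term denotes a definable element in an environment of definable elements.

By inspection of long normal forms, the definable elements of type $o^k\to o$, for $k\ge0$, are exactly
$$
e_{j,m}(x_1,\ldots,x_k)=x_j+m\qquad(0\le j\le k,\ m\in\mathbb Z/q\mathbb Z),
$$
where $x_0=0$.

**Definition 4.** Let $F$ be a definable element of a type $A_1\to\cdots\to A_t\to o$ of order at most 2. Its *table* lists the values $F(e_{j_1,m_1},\ldots,e_{j_t,m_t})$ for all $\vec j$ and all $\vec m\in\{0,1\}^t$.

For a type of size $O(n)$, a table has $2^{O(n)}$ entries.

**Lemma 5.** From the tables of $F$ and of definable arguments $d_1,\ldots,d_t$, the value $F(d_1,\ldots,d_t)$ can be computed in polynomial time.

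*Proof.* The table of $e_{j,m}$ determines $m$, as the value at the zero vector. It also determines $j$: the value at the $i$-th unit vector is $m+1$ if $i=j$, and $m$ otherwise.

Now fix $\vec j$. We show that $F(e_{j_1,m_1},\ldots,e_{j_t,m_t})$ is an affine function of $\vec m$. A long normal form defining $F$ has the shape $\lambda f_1\ldots f_t.B$. The body $B$ contains no abstraction, because $s$, $z$ and the $f_i$ have types of order at most 1. The value of $f_iB_1\cdots B_k$ is $m_i$ if $j_i=0$, and otherwise it is $m_i$ plus the value of $B_{j_i}$. Affineness follows by induction on $B$.

The coefficients of an affine function are obtained from its values at zero and at the unit vectors. These values are in the table of $F$. ∎

**Theorem 2 (Time bound for numerals).** For $r\ge4$, the problem $\mathrm{NUM}_r$ has a randomized algorithm running in time $\exp_{r-3}(n^{O(1)})$. It always accepts equal values, and it rejects different values with probability at least $1/2$.

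*Proof.* Compute $M_3$. It satisfies Lemma 4, and its height is at most $H=\exp_{r-4}(n)$.

Define a procedure $\mathrm{ev}(P,\rho,\vec d)$, where $P$ is a subterm, $\rho$ gives tables for its free variables, and $\vec d$ gives tables for all its arguments. It returns the value of $P$ on these arguments.

- For a variable, it uses Lemma 5.
- For $\lambda x.P'$, it binds $x$ to $d_1$ and evaluates $P'$ on the remaining arguments.
- For $P'Q$, it computes the table of $Q$, with one recursive call for each entry. It then evaluates $P'$ on that table followed by $\vec d$.

Lemma 4 ensures that tables are needed only at types of order at most 2. Correctness follows by induction on $P$. The recursion has depth at most $H$ and branching $2^{O(n)}$. So, applying $M_3$ to successor and zero, we obtain the value of $M$ modulo $q$ in time $2^{O(nH)}(\log q)^{O(1)}$. We do the same for $N$.

Put $b=\exp_{r-3}(n)$. By (1), both values are at most $\exp_{r-1}(n)=2^{2^b}$. If they differ, their difference has at most $2^b$ prime divisors. For large $b$, there are at least $2^{b+2}$ primes below $2^{2b}$. In time polynomial in $b$ we can sample one of them uniformly, with probability at most $1/4$ of failing to find one. We reject exactly when a prime $q$ is found and the values differ modulo $q$. The time and error bounds follow. ∎

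## 5. EXPSPACE hardness

We now simulate space-bounded Turing machines. In this section, equality between terms means βη-equality unless stated otherwise.

### Iteration

For $F:A\to A$, let $F^K$ denote its $K$-fold composition.

**Lemma 6.** Let $A$ have order $d<r$, let $F:A\to A$ be a term of order at most $r$, and let $K=\exp_{r-d-1}(m)$ with $m\ge1$. In time polynomial in $m$ and the length of $F$, one can build a term $\mathsf{Loop}_m(F)=F^K$ of order at most $r$.

If $r\ge d+2$, this term is built by application alone from one copy of $F$ and copies of $\underline2$, at types depending only on $A$ and $r$.

*Proof.* If $r=d+1$, take $\lambda x.F(\cdots(Fx))$ with $m$ copies of $F$.

Otherwise let $j=r-d\ge2$. Put $A_0=A$ and $A_{i+1}=A_i\to A_i$, so that $A_i$ has order $d+i$. Let $t_1=F$, and let $t_i$ be $\underline2$ at type $A_i$ for $2\le i\le j$. Define
$$
\mathsf{Loop}_m(F)=\big(t_j(t_j(\cdots(t_j\,t_{j-1})))\big)\,t_{j-2}\cdots t_1,
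$$
with $m$ copies of $t_j$. The part in the outer parentheses equals $t_{j-1}^{\,2^m}$. For $i\ge2$ we have $t_i^{\,c}\,t_{i-1}=t_{i-1}^{\,2^c}$. Applying this equation $j-2$ times gives $F^{\exp_{j-1}(m)}$. ∎

### Tuples of natural numbers

Fix $k\geq 1$ and put $\mathbf S=(o^k\to o)\to\mathbf N$. This type has order 2, the same as $\mathbf N$. For terms $M_i:\mathbf N$, define
$$
\langle M_1,\ldots,M_k\rangle=\lambda esz.\,e\,(M_1sz)\cdots(M_ksz),\qquad \pi_i=\lambda x_1\ldots x_k.x_i.
$$
Then $\langle M_1,\ldots,M_k\rangle\,\pi_i=M_i$. We represent $\vec a\in\mathbb N^k$ by $\langle\underline{a_1},\ldots,\underline{a_k}\rangle$.

**Lemma 7.** Every map $\mathbb N^k\to\mathbb N^k$ whose components are polynomials with natural coefficients is represented by a closed term of type $\mathbf S\to\mathbf S$ and order 3.

*Proof.* Addition and multiplication on $\mathbf N$ are represented by $\lambda absz.as(bsz)$ and $\lambda abs.a(bs)$, which have order 3. Using these terms and numerals, write the $i$-th polynomial as a term $P_i$ in $v\pi_1,\ldots,v\pi_k$. Take $\lambda v.\langle P_1,\ldots,P_k\rangle$. ∎

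### Rational programs

**Definition 5.** A *program* acts on finitely many registers holding rational numbers. Its syntax is
$$
P::=x:=E\mid P;P\mid\mathbf{loop}\,\{P\},
$$
where $E$ is built from registers and rational constants by $+,-,\times,/$. In the *$K$-run* of a program, all registers start at 0 and every loop repeats its body exactly $K$ times. The run is *proper* if it never divides by zero.

**Lemma 8 (Compilation lemma).** Let $r\ge4$ and $K=\exp_{r-3}(m)$. Let $P$ be a program whose $K$-run is proper, and let $y$ be a register. There are closed terms $M^+,M^-:\mathbf N$ of order at most $r$ such that
$$
M^+=_\beta M^-\iff M^+=_{\beta\eta}M^-\iff\text{the run ends with }y=0.
$$
If the registers and assignments of $P$ come from a fixed finite set, both terms are built by application from a fixed finite set of closed terms. They are then computable in time polynomial in $m$ and the length of $P$.

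*Proof.* Represent each register by four natural numbers $(a,b,c,d)$ with $c\ne d$, standing for $(a-b)/(c-d)$. Initially they are $(0,0,1,0)$. Let $k$ be four times the number of registers, and let $V_0:\mathbf S$ represent the initial tuple.

To each expression $E$, the usual rules for fractions assign two integer polynomials $p_E,q_E$ in these $k$ numbers. For instance, $p_{E/E'}=p_Eq_{E'}$ and $q_{E/E'}=q_Ep_{E'}$. By induction on $E$, if its evaluation does not divide by zero, then $q_E\ne0$ and its value is $p_E/q_E$.

Separate positive and negative coefficients, writing $p_E=p^+-p^-$ and $q_E=q^+-q^-$. The assignment $x:=E$ replaces the four components of $x$ by $(p^+,p^-,q^+,q^-)$ and preserves the others. Lemma 7 represents this map by a term $T_{x:=E}:\mathbf S\to\mathbf S$. Define
$$
T_{P;P'}=(\lambda FGv.G(Fv))\,T_P\,T_{P'},\qquad T_{\mathbf{loop}\{P\}}=\mathsf{Loop}_m(T_P).
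$$
The composition combinator has order 4, and Lemma 6 applies with $d=2$. Every $T_P$ has the same type $\mathbf S\to\mathbf S$, so nesting loops does not raise the order. By induction, $T_P$ simulates every proper execution of $P$.

Let $i^+,i^-$ be the positions of the first two components of $y$, and put
$$
M^\pm=(\lambda vsz.\,v\,\pi_{i^\pm}\,s\,z)\,(T_PV_0).
$$
Their β-normal forms begin with two abstractions, so they are the Church numerals of these components. The components are equal exactly when $y=0$. The final assertions follow from the construction. ∎

### A conditional with shared context

Programs have no branching instruction. However, when $t$ has value 0 or 1, we can write
$$
\mathbf{if}\ t\ \mathbf{then}\ E\ \mathbf{else}\ E'\quad\text{for}\quad tE+(1-t)E'.
$$
In the compiled term, the test and both branches use the same variable $v$. It remains to produce tests. For every integer $u$ with $|u|\le K$,
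$$
\prod_{i=1}^K\Big(1-\frac{u^2}{i^2}\Big)=\begin{cases}1&\text{if }u=0,\\0&\text{otherwise.}\end{cases}\tag{2}
$$

**Lemma 9.** There is a program $\mathsf{Parity}(x,a)$, independent of $K$, with the following property. If $x$ holds an integer between 0 and $K$, it sets $a$ to $x\bmod2$ without dividing by zero. It changes only $a$ and four auxiliary registers.

*Proof.* Take the program
$$
\begin{array}{l}
a:=0;\ e:=0;\ j:=0;\\
\mathbf{loop}\,\{\ j:=j+1;\ e:=1-e;\ t:=1;\ i:=0;\\
\qquad\quad\mathbf{loop}\,\{\ i:=i+1;\ t:=t\,(1-(x-j)^2/i^2)\ \};\\
\qquad\quad a:=\mathbf{if}\ t\ \mathbf{then}\ e\ \mathbf{else}\ a\ \}.
\end{array}
$$
In round $j$ we have $e=j\bmod2$ and $|x-j|\le K$. By (2), the inner loop ends with $t=1$ if $j=x$, and with $t=0$ otherwise. So $a$ receives $x\bmod2$ in round $x$, or remains 0 if $x=0$. Every divisor is $i^2$ with $i\ge1$. ∎

### Turing machines

**Theorem 3 (Hardness of convertibility).** For $r\ge4$, the problems $\mathrm{CONV}_r$ and $\mathrm{NUM}_r$ are $(r-4)$-EXPSPACE-hard. This holds even for terms built by application from a finite set of closed terms depending only on $r$.

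*Proof.* Take a language in $(r-4)$-EXPSPACE. After a fixed block coding of the input, it is decided by a deterministic machine with one two-way infinite tape over $\{0,1\}$, where 0 is the blank. On inputs of length $n$, the input and all visited cells lie in an interval of length $\sigma=\exp_{r-4}(p(n))$, for a polynomial $p\ge1$.

We assume that the head moves at every step. After reaching its verdict, the machine oscillates between two cells, remaining in accepting states or remaining in rejecting states. The verdict is reached within $2^{c\sigma}$ steps, for an integer constant $c\ge1$. Put $m=c\,p(n)$. Then
$$K=\exp_{r-3}(m)\ge2^{c\sigma}.$$

A configuration is held in three registers:

- $u$ is the number of the state, the initial state being 0;
- $L$ is the tape to the left of the head, with the nearest bit least significant;
- $R$ is the rest of the tape, with the scanned bit least significant.

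Both $L$ and $R$ are always less than $2^\sigma$, hence less than $K$.

By interpolation on a finite set, there are rational polynomials $U,W,D$ in a state number and a bit that give the next state, the written bit and the direction, with 1 meaning right. There is also a polynomial $Z$ that is 0 on accepting states and 1 on all others. Let $\mathsf{Step}$ be the program
$$
\begin{array}{l}
\mathsf{Parity}(R,a);\ \mathsf{Parity}(L,b);\\
w:=W(u,a);\ d:=D(u,a);\ u:=U(u,a);\\
L:=\mathbf{if}\ d\ \mathbf{then}\ 2L+w\ \mathbf{else}\ (L-b)/2;\\
R:=\mathbf{if}\ d\ \mathbf{then}\ (R-a)/2\ \mathbf{else}\ 2(R-a+w)+b.
\end{array}
$$
By Lemma 9, it performs one transition and never divides by zero.

The full program first loads the coded input into $R$, using $O(n)$ assignments $R:=2R$ or $R:=2R+1$. It continues with
$$\mathbf{loop}\,\{\mathsf{Step}\};\ y:=Z(u).$$
Its $K$-run is proper, and it ends with $y=0$ exactly when the machine accepts. Its assignments come from a finite set determined by the machine. Lemma 8 therefore gives the reduction. For the last assertion, apply the construction to one $(r-4)$-EXPSPACE-complete language. ∎

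**Corollary 1.** For $r\ge5$, the problem $\mathrm{CONV}_r$ is not in $(r-5)$-EXPSPACE. It has no polynomial-time reduction to boolean evaluation at order $2r-7$. In particular, for $r\ge7$ it is strictly harder than boolean evaluation at order $r$.

*Proof.* The first assertion follows from Theorem 3 and the space hierarchy theorem. By Terui's theorem, boolean evaluation at order $2r-7=2(r-5)+3$ belongs to $(r-5)$-EXPSPACE, and this class is closed under polynomial-time reductions. Finally, $r\le2r-7$ when $r\ge7$. ∎

The contrast is greater over a fixed finite set of combinators. Only finitely many types then occur, so a finite tree automaton evaluates boolean terms by computing their denotations over a two-element set. Convertibility over the set supplied by Theorem 3 remains $(r-4)$-EXPSPACE-hard.

### Approximation

For approximation, ordinary Church booleans can replace the arithmetic. This saves two exponentials.

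**Theorem 4 (Completeness of approximation).** For $r\ge2$, the problem $\mathrm{APPROX}_r$ is $(r-2)$-EXPSPACE-complete.

*Proof.* Membership is Theorem 1. For hardness, take a deterministic one-tape machine whose configurations on the given input are words of length $\sigma=\exp_{r-2}(m)$ over an alphabet $\Gamma$, with $m$ polynomial in $n$. Halting configurations are their own successors. The successor relation $\vdash$ and its reversal are recognized by fixed finite automata reading pairs of letters.

Fix a free variable $f:o^{|\Gamma|}\to o$. For $X\subseteq\Gamma^\ell$, let $[X]=\lambda xy.T$, where $T$ is the complete $f$-tree of depth $\ell$ whose leaf at address $u$ is $x$ if $u\in X$, and $y$ otherwise. On terms of type $o\to o\to o$, define
$$
G\otimes G'=\lambda xy.\,G\,(G'xy)\,(G'yy).
$$
This is a conditional whose two branches share $G'$. It satisfies $[X]\otimes[Y]=[XY]$.

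Consider a deterministic automaton over $\Gamma\times\Gamma$, with states $1,\ldots,g$, initial state 1 and transition function $\delta$. Put
$$
C_0=\lambda x_1\ldots x_g.x_1,\qquad
\Phi=\lambda Cx_1\ldots x_g.\ f\Big(C\big(f(x_{\delta(q,a,b)})_{b\in\Gamma}\big)_{1\le q\le g}\Big)_{a\in\Gamma},
$$
where a subscripted family denotes a list of arguments. The term $\Phi$ has order 2.

By induction on $i$, the body of $\Phi^iC_0$ normalizes to a complete tree of depth $2i$. For $|u|=|v|=i$, its leaf at $uv$ is $x_q$, where $q$ is the state reached on $(u^{\mathrm{rev}},v)$. Indeed, $\Phi$ extends the address $uv$ to $auvb$ and applies the transition on $(a,b)$.

Use Lemma 6 with $d=1$ to iterate $\Phi$ exactly $\sigma$ times. Supply $x$ for the accepting states and $y$ for the others. This gives a term of order at most $r$ and polynomial length for
$$
\big[\{uv:\ |u|=|v|=\sigma\text{ and }(u^{\mathrm{rev}},v)\text{ is accepted}\}\big].
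$$
Omitting the inner $f$ treats an automaton over $\Gamma$ and a single block in the same way. We thus obtain terms for $[X],[Y],[I],[F]$, where
$$
X=\{c^{\mathrm{rev}}c':c\vdash c'\},\qquad Y=\{c\,c'^{\,\mathrm{rev}}:c\vdash c'\},\qquad I=\{c_0^{\mathrm{rev}}\}.
$$
Here $c_0$ is the initial configuration, which is recognized among words of length $\sigma$ with $O(n)$ states, and $F$ is the set of accepting configurations.

Choose $m'=O(m)$ so that $J=2^{\exp_{r-2}(m')}\ge|\Gamma|^\sigma$. Iterating $\lambda G.G\otimes G$ by Lemma 6 gives terms for $[X^J]$ and $[Y^J]$. With distinct free variables $\mathsf{yes},\mathsf{no}:o$, put
$$
M=([X^J]\otimes[X])\ \mathsf{yes}\ \bot,\qquad
N=([I]\otimes[Y^J]\otimes[F])\ \mathsf{no}\ \mathsf{yes}.
$$
These terms have order at most $r$ and are computable in polynomial time. Both normal forms are complete trees of depth $2\sigma(J+1)$. Hence $M\not\sqsubseteq N$ exactly when $X^{J+1}$ meets $IY^JF$.

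A word in the intersection has the form $c_0^{\mathrm{rev}}c_1c_2^{\mathrm{rev}}c_3\cdots c_{2J+1}$, where $c_i\vdash c_{i+1}$ for each $i$ and the last configuration is accepting. Such a word exists exactly when the machine accepts. Since $(r-2)$-EXPSPACE is closed under complement, hardness follows. ∎

## 6. Conclusion

For $r\ge4$, the least $k$ such that $\mathrm{CONV}_r$ belongs to $k$-EXPSPACE lies between $r-4$ and $r-2$. The saving of one exponential in two, which finite models provide for boolean evaluation, is therefore impossible for convertibility.

For numerals, the remaining gap is tied to a classical question. If LOGSPACE equals RP, then Theorem 2 and padding put $\mathrm{NUM}_r$ in $(r-4)$-EXPSPACE, where it is complete by Theorem 3. A proof that it lies outside this class would thus separate LOGSPACE from RP.

For arbitrary terms, the exact class remains open. By Theorem 4, an algorithm placing convertibility in a smaller class must use some property of equality that approximation lacks. The question already arises at order 2, where it includes the equality of nonlinear straight-line tree grammars.
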